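# Exact Fourier Tails of Parametric Spectral Correlations in Full and Periodic Band Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high harmonics $c_n$ of the level velocity correlation of random matrices depending periodically on a phase. For matrices of any fixed rank we prove the law $c_n\simeq A\,n^{-2-\beta}$, and identify $A$ as a universal number times a velocity-weighted density of level crossings. Neither Gaussian statistics, nor independent entries, nor stationarity is required. The result covers Periodic Band Random Matrices threaded by an Aharonov–Bohm flux, for every bandwidth below half the rank and hence for any degree of localization. For these matrices $n^4c_n$ converges to a finite positive limit, so the correlation has a $|\varphi|^3$ singularity and no $\varphi^2\ln|\varphi|$ term. The part of the limit that comes from the time-reversal invariant fluxes is given exactly by the tail of the curvature distribution at those fluxes.

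## I. Introduction

Let $H(\varphi)$ be a random Hermitian matrix with period $2\pi$, and let $e(\varphi)=\sum_n a_ne^{in\varphi}$ be its $k$-th eigenvalue. When $\varphi$ is the flux through a disordered ring, $e'(\varphi)$ is, up to sign, the current carried by the level. Its autocorrelation is

$$C(\varphi)=\frac1{2\pi}\int_0^{2\pi}\langle e'(\varphi')e'(\varphi'+\varphi)\rangle\,d\varphi'=\sum_n c_ne^{in\varphi},\qquad c_n=n^2\langle|a_n|^2\rangle. \tag{1.1}$$

The usual division by a squared mean spacing is absorbed in the energy unit. Simons and Altshuler [1] argued that in metallic systems $C/c$, with $c=C(0)$, is a universal function of $X=\pi\varphi\sqrt c$.

Guarneri, Życzkowski, Zakrzewski, Molinari and Casati [2] found that $C$ is singular at the origin. Treating complex branch points as uncorrelated, they predicted that $c_n$ decays like $n^{-2-\beta}$, where $\beta=1,2,4$ is the repulsion exponent. Their argument is heuristic and leaves the amplitude undetermined. For Periodic Band Random Matrices (PBRM) [3] they predicted, and observed numerically, an $n^{-4}$ decay. This conflicts with the $\varphi^2\ln|\varphi|$ behaviour proposed for disordered rings by Braun and Montambaux [4], and with the analytic approximation of Berry and Keating [5].

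Later work has mainly concerned stationary Gaussian ensembles. Walker, Sánchez and Wilkinson [6] related the singularity to the density of avoided crossings and, as reported in the review [7], obtained its coefficients. Smolyarenko and Simons [8] derived a Fredholm determinant representation of $C$ in the bulk of the unitary ensemble. Stationary band ensembles were studied numerically in [9]. We know of no proof of the decay law for general ensembles, and of no determination of its amplitude for band matrices with flux.

Both are given here. The idea of adding up two-level contributions is taken from [2,6] and from earlier work on avoided crossings and curvature tails [10,11]. What has to be shown is that all other configurations are negligible. This is delicate for band matrices, because two eigenvectors can be almost decoupled, and the disorder then barely moves their levels apart. We prove that the strength with which it does so is bounded below by the current that the levels carry. A convexity argument turns this fact into a repulsion estimate, valid also for clusters of levels.

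Section II states the theorem and reduces it to three properties of the ensemble. These are verified for full matrices in Section III and for PBRM in Section IV. The Appendix checks the constants against the exact solution of rank 2.

## II. Fourier Analysis

### A. Ensembles and main result

We consider $N\times N$ matrices

$$H(\varphi,\omega)=\sum_{a=1}^M\omega_aV_a(\varphi),$$

where the $V_a$ are fixed Hermitian trigonometric polynomials and $N\ge2$. The vector $\omega\in\mathbb R^M$ has a continuous density $p(\omega)=O((1+|\omega|)^{-M-3})$. Two classes are treated.

**(F) Full ensembles.** The matrices are real, complex or quaternion ($\beta=1,2,4$; Kramers pairs count once). For each $\varphi$, the linear map $\omega\mapsto(H(\varphi),H'(\varphi))$ is onto the pairs of such matrices. An example is the elliptic ensemble $H_1\cos\varphi+H_2\sin\varphi$, with any joint density of the above kind for $H_1,H_2$.

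**(B) PBRM**, with $\beta=2$. Here $\omega$ lists the independent entries of a real symmetric array $h_{jj'}=h_{j+N,j'+N}$ on $\mathbb Z$, which vanishes for $|j-j'|>b$, where $1\le b<N/2$. The matrix $H(\varphi)$ is $h$ acting on sequences with $\psi_{j+N}=e^{i\varphi}\psi_j$, identified with $(\psi_1,\dots,\psi_N)$.

Order the levels as $e_1\le\dots\le e_N$, and put $e=e_k$. In the eigenbasis define

$$g_{ij}=|e_i-e_j|,\qquad v_{ij}^2=|H'_{ij}|^2+\tfrac14(H'_{ii}-H'_{jj})^2 .$$

For the pairs $(k,k\pm1)$, when they exist, write $g_\pm$ and $v_\pm$. Let $d_\pm$ be the distance of the pair from the other levels.

Where $d_\pm>0$, the spectral projector $P$ of the pair is analytic. In a local analytic orthonormal frame, the traceless part of $PHP$ is a vector $\mathbf q\in\mathbb R^{\beta+1}$, normalized by $g_\pm=2|\mathbf q|$. At $\mathbf q=0$, the differential $d\mathbf q$ is the traceless part of $P\,dH\,P$, so that $|\partial_\varphi\mathbf q|=v_\pm$. The *conical crossings* form the set

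$$\Sigma=\bigcup_\pm\{(\varphi,\omega):\ g_\pm=0,\ d_\pm>0,\ v_\pm>0\}.$$

We shall see that $d\mathbf q$ is onto at every point of $\Sigma$. The Kac–Rice integral

$$\mathcal I=\int_\Sigma v^{\beta+3}\,p(\omega)\,\delta(\mathbf q)\,d\varphi\,d\omega \tag{2.1}$$

is therefore well defined and independent of the frame. Put

$$A=B_\beta\,\mathcal I,\qquad B_1=\frac3{16},\quad B_2=\frac4{3\pi},\quad B_4=\frac{16}5. \tag{2.2}$$

**Theorem.** *Consider an ensemble of class (F) or (B), and any level $k$.*

*(a) $A$ is finite, and it is positive if $p>0$ everywhere. The sequence $n^{2+\beta}c_n$ is bounded, and its Cesàro means converge to $A$.*

*(b) The full limit*

$$\lim_{n\to\infty}n^{2+\beta}c_n=A \tag{2.3}$$

*holds in each of the following cases:*

- *all ensembles (B);*
- *ensembles (F) for which $\omega\mapsto(H(\varphi_1),H(\varphi_2))$ is onto whenever $\varphi_1\ne\varphi_2$;*
- *elliptic ensembles, if $|2k-N-1|>1$.*

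*(c) As $\varphi\to0$,*

$$C(\varphi)-C(0)=\begin{cases}(A+o(1))\,\varphi^2\ln|\varphi|,&\beta=1,\\[2pt] \frac12C''(0)\varphi^2+\left(\frac{\pi A}6+o(1)\right)|\varphi|^3,&\beta=2,\\[2pt] \frac12C''(0)\varphi^2+\frac1{24}C^{(4)}(0)\varphi^4-\left(\frac{\pi A}{120}+o(1)\right)|\varphi|^5,&\beta=4.\end{cases}$$

The second case of (b) includes $H_0+H_1\cos\varphi+H_2\sin\varphi$ with three jointly random matrices. The Appendix shows that the Cesàro mean cannot always be dropped.

### B. Separation of the conical part

Unless stated otherwise, $\omega$ lies in the unit ball $\Omega$, and the measure of a set is its Lebesgue measure. Constants implied by $\lesssim$ do not depend on $\varphi,\omega,n$ or on the small parameter $\eta$ introduced below. Those in $O_\eta$ may depend on $\eta$.

Let $g=\min(g_+,g_-)$. The level $e$ continues analytically to a disc of radius comparable to $g$, on which it varies by $O(g)$ [12]. Cauchy's inequalities give

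$$|e^{(j)}|\lesssim g^{1-j},\qquad j\ge1. \tag{2.4}$$

Fix a $C^6$ piecewise polynomial $\vartheta$ with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty]$. Let $Q_\pm=\prod_i(e_i-e_k)(e_i-e_{k\pm1})$, the product being over the levels outside the pair. Set

$$\chi_\pm=\vartheta(\eta^{14N}/Q_\pm)\;\vartheta(\eta^2/v_\pm^2)\;\vartheta(g_\pm^2/g_0^2),\qquad\chi=\chi_++\chi_-.$$

These functions are $C^6$, and

$$\chi_\pm=1\quad\text{if}\quad d_\pm\ge\eta^7,\ \ v_\pm\ge\eta,\ \ g_\pm\le g_0. \tag{2.5}$$

On the support of $\chi_\pm$, both $d_\pm$ and $v_\pm$ have positive lower bounds that depend only on $\eta$. Choose $g_0=g_0(\eta)$ so small that the two supports are disjoint and $|(\chi_\pm g_\pm)'|\lesssim1$. We split

$$e=e^{\rm c}+f,\qquad e^{\rm c}=-\tfrac12\chi_+g_++\tfrac12\chi_-g_-.$$

On the support of $\chi$ we have $f=\bar e+(1-\chi)(e-\bar e)$, where the mean $\bar e$ of the pair is analytic. Hence

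$$|f'|\lesssim1,\qquad f^{(j)}=(1-\chi)e^{(j)}+O_\eta(g^{2-j})\,\mathbf 1_{\operatorname{supp}\chi}\quad(j=3,4). \tag{2.6}$$

Let $\ell=\pi/n$ and $D_\ell f(\varphi)=f(\varphi+\ell)-f(\varphi)$. A hat denotes a Fourier coefficient.

**Lemma 1.** *For $j=3,4$, $\ |\hat f_n|\lesssim\ell\,\sup_\varphi|D_\ell^jf|$.*

*Proof.* Represent angles by points of the unit circle. Then $D_\ell^jf$ is a single semialgebraic function of $(\varphi,\ell,\omega,\eta,g_0)$. By cell decomposition [13, Ch. 3], its number of intervals of monotonicity in $\varphi$ is bounded uniformly in the other variables. Its total variation is therefore $\lesssim$ its supremum. Its $n$-th Fourier coefficient is $(-2)^j\hat f_n$, and one integration by parts proves the claim. ∎

The Theorem will follow from three properties.

- **(T)** $d\mathbf q$ is onto at every point of $\Sigma$.
- **(R)** $\limsup_n n^{4+\beta}\int_\Omega|\hat f_n|^2d\omega\lesssim\eta^{1/2}$.
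- **(L)** There is no *locked pair*. By this we mean two analytic branches $(\varphi_1(\omega),\omega)$ and $(\varphi_2(\omega),\omega)$ of $\Sigma$, over the same piece of submanifold of codimension $\beta$, with $\varphi_1-\varphi_2$ a nonzero constant modulo $2\pi$.

Property (L) is needed only for part (b). The two branches of a locked pair are translates of each other and have the same tangent spaces. Intersecting these with $d\varphi=0$ gives the test we shall use:

$$\text{for a locked pair,}\quad\ker\partial_\omega\mathbf q_1=\ker\partial_\omega\mathbf q_2. \tag{2.7}$$

### C. Contribution of the conical crossings

**Lemma 2.** *Assume (T), and let $p$ be continuous and supported in $\Omega$. Let $\mathcal I_\eta$ be (2.1) with an extra factor $\chi^2$. Then*

$$n^{4+\beta}\int p\,|\hat e^{\rm c}_n|^2d\omega=B_\beta\mathcal I_\eta+\int e^{-in\theta}\,\nu(d\theta)+o(1),$$

*where $\nu$ is a finite measure on the circle with no atom at 0. Under (L), $\nu$ is absolutely continuous.*

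*Proof.* Use a partition of unity to write $\chi$, near the compact set of crossings in its support, as a finite sum of functions $\chi_\alpha$ supported in small patches. What remains of $e^{\rm c}$ is $C^6$. It contributes $O_\eta(n^{-6})$ to $\hat e^{\rm c}_n$, which is negligible.

*One patch.* Since $\partial_\varphi^2|\mathbf q|^2=2v^2>0$ on $\Sigma$, the function $|\mathbf q|^2$ has a unique minimum $\varphi_\alpha(\omega)$ in the patch, analytic in $\omega$. There $\mathbf q\perp\partial_\varphi\mathbf q$. With $x=\varphi-\varphi_\alpha$, an $\omega$-dependent rotation gives

$$\mathbf q=u_\alpha(\omega)\,[\,(x,y_\alpha(\omega))+O(x^2)\,],\qquad y_\alpha\in\mathbb R^\beta,$$

and $u_\alpha=v$ on $Z_\alpha=\{y_\alpha=0\}$. By (T), $y=y_\alpha$ can be completed to analytic coordinates $(z,y)$, with $d\omega=J(z,y)\,dz\,dy$. On $\Sigma$,

$$\delta(\mathbf q)\,d\varphi\,d\omega=v^{-\beta-1}J(z,0)\,dz. \tag{2.8}$$

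Put $\rho=(x^2+|y|^2)^{1/2}$. Then $|\mathbf q|^2/u_\alpha^2-\rho^2$ is analytic and vanishes to third order at $x=y=0$. Write $\chi_\alpha^0=\chi_\alpha(\varphi_\alpha,\omega)$. It follows that

$$F=\partial_x^2(\chi_\alpha|\mathbf q|)-\chi_\alpha^0u_\alpha|y|^2\rho^{-3}$$

satisfies $\partial_x^jF=O_\eta(\rho^{-j})$ for $j\le4$, and decays like $|x|^{-3}$ outside the patch.

If $n|y|\ge1$, integrate by parts four times. Otherwise, cut at $|x|=1/n$ and integrate by parts twice outside. In both cases the Fourier integral of $F$ is $O_\eta(n^{-1}(1+n|y|)^{-3})$.

The Fourier integral of $|y|^2\rho^{-3}$ is $2\kappa(n|y|)$, where $\kappa(t)=tK_1(t)\le1$ and $K_1$ is the modified Bessel function. Thus

$$n^2\,\widehat{(\chi_\alpha|\mathbf q|)}_n=-\frac1\pi e^{-in\varphi_\alpha}\chi_\alpha^0u_\alpha\,\kappa(n|y_\alpha|)+O_\eta\big(n^{-1}(1+n|y_\alpha|)^{-3}\big). \tag{2.9}$$

The error has $L^2(d\omega)$ norm $O_\eta(n^{-1-\beta/2})$ and can be dropped.

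*Two patches.* In the product of the main terms for $\alpha$ and $\alpha'$, substitute $y_\alpha=Y/n$. The factor $\kappa(|Y|)$ is integrable, so dominated convergence applies. Points $z\notin Z_{\alpha'}$ contribute nothing in the limit. For $z\in Z_{\alpha'}$, the quantity $ny_{\alpha'}$ converges to a linear function of $Y$. Multiplied by $n^\beta$, the integral of the product therefore equals

$$\int_{Z_\alpha\cap Z_{\alpha'}}G_{\alpha\alpha'}(z)\,e^{-in\theta(z)}dz+o(1),\qquad\theta=\varphi_\alpha-\varphi_{\alpha'},$$

with $G_{\alpha\alpha'}$ bounded and independent of $n$.

Where $\theta(z)=0$, the two patches describe the same crossing. There

$$G_{\alpha\alpha'}=\pi^{-2}\chi^0_\alpha\chi^0_{\alpha'}\,v^2pJ\int_{\mathbb R^\beta}\kappa(|Y|)^2dY.$$

Summing over $\alpha,\alpha'$ and using (2.8) gives $B_\beta\mathcal I_\eta$, with

$$B_\beta=\frac{|S^{\beta-1}|}{\pi^2}\int_0^\infty t^{\beta+1}K_1(t)^2dt .$$

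The last integral is $3\pi^2/32$, $2/3$ and $8/5$ for $\beta=1,2,4$ [14, 6.576.4]. This yields (2.2).

The points with $\theta(z)\neq0$ define $\nu$. By analyticity, up to a null set, $Z_\alpha\cap Z_{\alpha'}$ is a union of connected open pieces of $Z_\alpha$. On each piece, $\theta$ is either constant or has a nonzero gradient almost everywhere. Property (L) excludes nonzero constants, and $\nu$ is then absolutely continuous. ∎

### D. Passage to the limit

We now deduce the Theorem, except for the positivity of $A$, from (T), (R) and (L). Write $U_n=n^{2+\beta}c_n$.

First let $p$ be continuous and supported in $\Omega$, not necessarily normalized. Let $U_n^{\rm c}$ be the left side in Lemma 2. By (R) and the triangle inequality,

$$\limsup_n\big|\sqrt{U_n}-\sqrt{U_n^{\rm c}}\big|\lesssim\eta^{1/4}.$$

Taking one fixed $\eta$ shows that $U_n$ is bounded. Hence $\limsup_n|U_n-U_n^{\rm c}|\lesssim\eta^{1/4}$.

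The Cesàro means of $U_n^{\rm c}$ converge to $B_\beta\mathcal I_\eta$, because $\nu$ has no atom at 0. Under (L), the sequence itself converges, by the Riemann–Lebesgue lemma. In particular, $\mathcal I_\eta$ is bounded uniformly in $\eta$. Since $\chi\to1$ pointwise on $\Sigma$, Fatou's lemma gives $\mathcal I<\infty$, and dominated convergence gives $\mathcal I_\eta\to\mathcal I$. This proves (a) and (b) for such $p$.

Both $|a_n|^2$ and $v^{\beta+3}\delta(\mathbf q)$ are homogeneous of degree 2 in $\omega$. The result thus extends to every compactly supported $p$. Moreover, a dyadic shell $|\omega|\asymp L$ contributes at most $O(L^{M+2}L^{-M-3})$ to $U_n$ and to $\mathcal I$, uniformly in $n$. This removes the restriction on the support.

For (c) with $\beta=1$, the boundedness of $U_n$ gives

$$C(0)-C(\varphi)=\varphi^2\sum_{1\le n\le1/|\varphi|}\frac{U_n}n+O(\varphi^2),$$

and summation by parts finishes the proof. For $\beta=2,4$, let $\Psi(x)$ be $x^{-\beta-2}$ times the remainder of $\cos x$ after its Taylor polynomial of degree $\beta$. The corresponding remainder of $C$ is

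$$2|\varphi|^{\beta+2}\sum_{n\ge1}U_n\Psi(n|\varphi|)=|\varphi|^{\beta+1}\Big(2A\int_0^\infty\Psi\,dx+o(1)\Big),$$

again by summation by parts. The integral is $\pi/12$ for $\beta=2$ and $-\pi/240$ for $\beta=4$.

## III. Full Ensembles

### A. Spectral correlations

Property (T) is immediate in class (F). Since $H$ and $H'$ can be prescribed freely, $\Sigma$ is nonempty, and so $A>0$ when $p>0$.

The two-point condition in (b) contradicts (2.7), so it implies (L). For elliptic ensembles that condition fails only when $\varphi_2-\varphi_1=\pi$, and then $H(\varphi_2)=-H(\varphi_1)$. If $|2k-N-1|>1$, the two crossings belong to orthogonal eigenspaces of this one matrix, and (2.7) fails again.

It remains to prove (R). Let $\mathcal U$ be the set where the pair realizing $g$ has $v<2\eta$ or $d<2\eta^7$. At fixed $\varphi$, Lebesgue measure on $\Omega$ induces on $(H,H')$ a bounded density with bounded support, uniformly in $\varphi$. The eigenvalue Jacobian is $\prod_{i<j}g_{ij}^\beta$ [15]. Given $H$, the number $v$ is the length of a projection of $H'$ on $\mathbb R^{\beta+1}$. Therefore

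$$|\mathcal U\cap\{g\le\epsilon\}|\lesssim\eta\,\epsilon^{\beta+1}. \tag{3.1}$$

By (2.4) and (2.6), there is $g_1(\eta)\le g_0/2$ such that $|f^{(4)}|\lesssim g^{-3}$ wherever $g\le2g_1$. For small $\ell$ and $|\varphi-\varphi'|\le\ell$, we claim that

$$|D_\ell^4f(\varphi)|\lesssim O_\eta(\ell^4)+\ell\,\big(1+g(\varphi')/\ell\big)^{-3}\,\mathbf 1_{\mathcal U}(\varphi'). \tag{3.2}$$

There are three cases.

1. If $g(\varphi')>g_1$, then $f^{(4)}=O_\eta(1)$ nearby.
2. If $g(\varphi')\le g_1$ and $\varphi'\notin\mathcal U$, then $f=\bar e$ nearby, by (2.5).
3. Otherwise, recall that $g$ is Lipschitz. Use $|f^{(4)}|\lesssim g^{-3}$ when $g(\varphi')$ exceeds a large multiple of $\ell$, and $|f'|\lesssim1$ when it does not.

Square (3.2), average over $\varphi'$, and integrate over $\omega$. Since $\beta+1<6$, (3.1) gives

$$\int_\Omega\sup_\varphi|D_\ell^4f|^2d\omega\lesssim O_\eta(\ell^8)+\ell\int_{\mathcal U}(1+g/\ell)^{-6}d\varphi\,d\omega\lesssim O_\eta(\ell^8)+\eta\,\ell^{\beta+2}.$$

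Lemma 1 now gives (R), and the Theorem is proved in class (F).

### B. Gaussian elliptic ensembles

Here $H'$ is independent of $H$, and the $\beta+1$ components of $\partial_\varphi\mathbf q$ are Gaussian with variance $c/2$. Hence

$$\langle v^{\beta+3}\rangle=c^{(\beta+3)/2}\,(\beta+1)!\big/\Gamma\!\left(\tfrac{\beta+1}2\right).$$

Let $r_\pm s^\beta$ be the leading term of the probability density of $g_\pm$ at small $s$, and put $r=(r_++r_-)/2$. The density of $\mathbf q$ at the origin is $2^{\beta+1}r_\pm/|S^\beta|$. For every $N$, (2.2) becomes

$$A=3\,r\,c^2,\qquad A=\frac{128}{\pi^{3/2}}\,r\,c^{5/2},\qquad A=\frac{24576}{\pi^{3/2}}\,r\,c^{7/2}\qquad(\beta=1,2,4). \tag{3.3}$$

The bulk values of $r$ at unit spacing are $\pi^2/6$, $\pi^2/3$ and $16\pi^4/135$ [15]. With them, the singular terms of $C/c$ read

$$\frac12X^2\ln|X|,\qquad\frac{64}{9\pi^{3/2}}|X|^3,\qquad-\frac{16384}{675\pi^{3/2}}|X|^5 .$$

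Coefficients of this kind are the subject of [6], and we claim no priority for them. Note that the bulk limit is taken here after the limit $n\to\infty$.

## IV. Periodic Band Random Matrices

### A. General properties

Let $V^{jj'}=\partial H/\partial h_{jj'}$. For $0<j'-j\le b$,

$$\langle\psi,V^{jj'}\xi\rangle=\bar\psi_j\xi_{j'}+\bar\psi_{j'}\xi_j,\qquad\langle\psi,V^{jj}\xi\rangle=\bar\psi_j\xi_j .$$

Introduce the Wronskian across the cut between the sites $r$ and $r+1$:

$$W_r(\psi,\xi)=\sum_{j\le r<j'}h_{jj'}(\psi_j\xi_{j'}-\psi_{j'}\xi_j).$$

Direct computation gives

$$\langle\psi,H'\xi\rangle=iW_0(\bar\psi,\xi),\qquad W_r(\psi,\xi)-W_{r-1}(\psi,\xi)=\psi_r(h\xi)_r-\xi_r(h\psi)_r. \tag{4.1}$$

A *cluster* of width $\delta$ is the span $\mathcal E$ of $m=2$ or $3$ orthonormal eigenvectors whose eigenvalues lie in an interval of length $\delta$. Let $P$ be its projector, and let $w=\|PH'P\|$.

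For bounded $\psi,\xi\in\mathcal E$, (4.1) shows that both $W_r(\bar\psi,\xi)$ and $W_r(\psi,\xi)$ vary by $O(\delta)$ over a period. The second is also multiplied by $e^{2i\varphi}$ over a period. Thus, for $0\le r\le N$,

$$iW_r(\bar\psi,\xi)=\langle\psi,H'\xi\rangle+O(\delta),\qquad W_r(\psi,\xi)=O(\delta/|\sin\varphi|). \tag{4.2}$$

Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the real linear map $\dot\omega\mapsto PH(\varphi,\dot\omega)P$. They measure how well the disorder controls the cluster.

**Lemma 3.** *(i) $\sigma_m\gtrsim1$. (ii) $w\lesssim\sigma_{m+1}+\delta$. (iii) $w\lesssim\sigma_{2m}+\delta/|\sin\varphi|$.*

*Proof.* (i) By the Cauchy–Binet formula, the matrix of an orthonormal basis of $\mathcal E$ has an $m\times m$ minor of modulus at least $\binom Nm^{-1/2}$. So there are sites $j_1,\dots,j_m$ and a uniformly well conditioned basis $\psi^a$ of $\mathcal E$ with $\psi^a_{j_{a'}}=\delta_{aa'}$. In this basis, the forms $V^{j_aj_a}$ are the $m$ diagonal matrix units. This proves (i), using diagonal perturbations only.

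(ii) Let $\sigma$ be the maximum of $|\langle\psi^a,V^{jj'}\psi^{a'}\rangle|$ over $a\ne a'$ and $0\le j'-j\le b$. Adjoining a maximizing $V^{jj'}$ to the $m$ perturbations above shows that $\sigma_{m+1}\gtrsim\sigma$.

For $a\neq a'$ and $|j-j'|\le b$, consider the two numbers $\bar\psi^a_j\psi^{a'}_{j'}$ and $\bar\psi^a_{j'}\psi^{a'}_j$. Their sum has modulus at most $2\sigma$ and their product has modulus at most $\sigma^2$. Each of them is therefore $O(\sigma)$. By (4.1), the off-diagonal elements of $H'$ in this basis are $O(\sigma)$.

Taking $j'=j_{a'}$ shows that $\psi^a_j=O(\sigma)$ at all sites within distance $b$ of $j_{a'}$. Use (4.2) with $r=j_{a'}$. The diagonal elements of $H'$ are then $O(\sigma^2+\delta)$, and (ii) follows.

(iii) Now let $\psi^a$ be an orthonormal basis, and let $\tau=(\tau_{aa'})$ be a Hermitian operator on $\mathcal E$. Define a kernel on $\mathbb Z^2$ by

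$$R_{jj'}=\operatorname{Re}\sum_{a,a'}\tau_{aa'}\psi^a_j\bar\psi^{a'}_{j'}.$$

Then $\operatorname{tr}\tau V^{jj'}$ equals $2R_{jj'}$ for $j\ne j'$, and $R_{jj}$ for $j=j'$. The image of $\tau$ under the adjoint map thus has norm comparable to $\|R\|_b=\max_{|j-j'|\le b}|R_{jj'}|$. For any sequence $\xi$,

$$2W_r(R_{r\,\cdot},\xi)=\sum_{a,a'}\Big[\tau_{aa'}\psi^a_r\,W_r(\bar\psi^{a'},\xi)+\bar\tau_{aa'}\bar\psi^a_r\,W_r(\psi^{a'},\xi)\Big]. \tag{4.3}$$

The key point is that the left side involves only entries of $R$ inside the band.

Let $\xi\in\mathcal E$ be a unit eigenvector of $PH'P$ with eigenvalue $\pm w$. By (4.2), the right side of (4.3) is $\mp iw(\tau\xi)_r+O(\|\tau\|\delta/|\sin\varphi|)$. Hence

$$w|\tau\xi|\lesssim\|R\|_b+\|\tau\|\,\delta/|\sin\varphi|,\qquad|\operatorname{tr}\tau|=\Big|\sum_{j=1}^NR_{jj}\Big|\lesssim\|R\|_b .$$

The operators $\tau$ whose compression to $\xi^\perp$ is scalar form a real space of dimension $2m$. On it, $\|\tau\|\lesssim|\tau\xi|+|\operatorname{tr}\tau|$. By the min–max principle, this space contains a unit $\tau$ with $\|R\|_b\lesssim\sigma_{2m}$. Since $w\lesssim1$, (iii) follows. ∎

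Property (T) follows by taking $m=2$, $\delta=0$ and noting that $w\ge v>0$. If $\sin\varphi\ne0$, then $\sigma_4>0$, so the disorder produces every Hermitian $2\times2$ matrix. If $\sin\varphi=0$, choose real eigenvectors. Then $\sigma_3>0$, so the disorder produces every real symmetric matrix. The missing direction is supplied by $PH'P$, which is imaginary and nonzero.

To see that $\Sigma$ is nonempty, take $h_{j,j+1}=-1$ and all other independent entries zero. The levels are $-2\cos((\varphi+2\pi j)/N)$, and every adjacent pair has a conical crossing at $0$ or at $\pi$. So $A>0$ when $p>0$.

### B. Avoided crossings

The next lemma converts Lemma 3 into bounds on measure. Its proof uses Aleksandrov's gradient map argument, familiar from elliptic theory [16, Sec. 9.1]. The case $\Lambda_j=1$ is an estimate of Minami type [17].

**Lemma 4.** *Fix $\varphi$ and $0<\epsilon\le\delta\lesssim1$. Suppose that every $\omega\in S\subset\Omega$ has a two-level cluster of width $\epsilon$, with singular values $\sigma_j$. Optionally, suppose that it is contained in a three-level cluster of width $\delta$, with singular values $\tilde\sigma_j$; otherwise put $\tilde\sigma_j=0$. If positive numbers $\Lambda_j$ satisfy*

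$$\Lambda_j\lesssim\max\{1,\ \sigma_j^2/\epsilon,\ \tilde\sigma_j^2/\delta\}\quad\text{on }S,\qquad j=3,4,5,$$

*then $|S|\lesssim\epsilon/(\Lambda_3\Lambda_4\Lambda_5)$.*

*Proof.* Put $\Theta(x)=\sqrt{x^2+\epsilon^2}+\sqrt{x^2+\delta^2}$ and $T_\mu(\omega)=\operatorname{tr}\Theta(H-\mu)$. The Hessian of $T_\mu$ in the direction of a perturbation $V$ is [18]

$$\sum_{i,j}\frac{\Theta'(e_i-\mu)-\Theta'(e_j-\mu)}{e_i-e_j}\,|V_{ij}|^2\ \ge\ 0,$$

with $\Theta''$ in place of the quotient for equal levels. So $T_\mu$ is convex, and $|\nabla T_\mu|\lesssim1$. The map $\omega\mapsto\omega+\nabla T_\mu$ is injective and sends $\Omega$ into a fixed ball. Changing variables,

$$\int_\Omega\det(1+\nabla^2T_\mu)\,d\omega\lesssim1. \tag{4.4}$$

Let $\omega\in S$, and let $\mu$ be within $\epsilon$ of the lower level of the pair. The quotients above are $\gtrsim1/\epsilon$ within the pair, and $\gtrsim1/\delta$ within the triple. By min–max, the $j$-th largest eigenvalue of the Hessian is $\gtrsim\max\{\sigma_j^2/\epsilon,\tilde\sigma_j^2/\delta\}$. With Lemma 3(i), the determinant is thus $\gtrsim\epsilon^{-2}\Lambda_3\Lambda_4\Lambda_5$.

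For each $\omega\in S$ this holds on a $\mu$-interval of length $\epsilon$. Integrating (4.4) over a fixed bounded range of $\mu$ proves the lemma. ∎

Let $S_2(\epsilon,\lambda)$ be the set of $(\varphi,\omega)$ at which some pair has $g_{ij}\le\epsilon$ and $v_{ij}\ge\lambda$. Let $S_3(\epsilon,\lambda;\delta,\lambda')$ be the subset on which such a pair lies in a three-level cluster of width $\delta\ge\epsilon$ with $w\ge\lambda'$. All parameters are $\lesssim1$.

**Lemma 5.**

$$|S_2(\epsilon,\lambda)|\lesssim\epsilon\,\min(1,\epsilon/\lambda^2)^2, \tag{4.5}$$

$$|S_3(\epsilon,\lambda;\delta,\lambda')|\lesssim\epsilon\,\min(\epsilon/\lambda^2,\delta)\,\min(1,\delta/\lambda'^2)^2, \tag{4.6}$$

$$|S_3(\epsilon,\lambda;\delta,\lambda)|\lesssim\epsilon^3\delta\,\lambda^{-6}. \tag{4.7}$$

*Proof.* Consider a cluster of width $\delta$ with $w\ge\lambda$. Lemma 3(ii) gives

$$\max(1,\sigma_{m+1}^2/\delta)\gtrsim\lambda^2/\delta;$$

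the bound is trivial unless $\delta\ll\lambda$. By Lemma 3(iii), the same holds for $\sigma_{2m}$ when $\varphi$ is outside a set $E(\delta,\lambda)=\{|\sin\varphi|\le\mathrm{const}\cdot\delta/\lambda\}$. This set has length $\lesssim\min(1,\delta/\lambda^2)$. We apply Lemma 4 at each $\varphi$ and integrate. Any $\Lambda_j$ not specified is 1.

For (4.5), take $\Lambda_3=\Lambda_4=\max(1,\lambda^2/\epsilon)$. On $E(\epsilon,\lambda)$, drop $\Lambda_4$; the length of that set restores the lost factor.

For (4.6), take $\Lambda_3=\max(\lambda^2/\epsilon,1/\delta)$, using Lemma 3(i) for the triple, and $\Lambda_4=\Lambda_5=\max(1,\lambda'^2/\delta)$. On $E(\delta,\lambda')$, drop $\Lambda_5$.

For (4.7), take $\Lambda_3=\Lambda_4=\lambda^2/\epsilon$ and $\Lambda_5=\lambda^2/\delta$ outside $E(\delta,\lambda)$. On $E(\delta,\lambda)\setminus E(\epsilon,\lambda)$, drop $\Lambda_5$. On $E(\epsilon,\lambda)$, take only $\Lambda_3=\lambda^2/\epsilon$ and $\Lambda_4=\lambda^2/\delta$. ∎

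### C. Spectral correlations

We now prove (R) and (L).

**Regularity.** For fixed $\omega$, the eigenvalues can be labelled as analytic branches in $\varphi$ [12]. Suppose two branches meet with different slopes. Then, for some $\lambda>0$, the section of $S_2(\epsilon,\lambda)$ at $\omega$ has length at least a constant times $\epsilon$ as $\epsilon\to0$. By (4.5) and Fatou's lemma, such $\omega$ form a null set.

For all other $\omega$, branches that meet are ordered on both sides first by their second derivatives. So $e''$ is continuous and piecewise analytic. Also $g>0$ on the support of $\chi$. Hence $f''$ is absolutely continuous for almost every $\omega$.

**The third derivative.** The spectrum is simple almost everywhere, since the ensemble contains the diagonal matrices. Third order perturbation theory gives

$$\frac{e'''}6=\frac{H'''_{kk}}6+\sum_{i\ne k}\frac{\operatorname{Re}H'_{ki}H''_{ik}}{e_k-e_i}+\sum_{i,j\ne k}\frac{H'_{ki}(H'_{ij}-H'_{kk}\delta_{ij})H'_{jk}}{(e_k-e_i)(e_k-e_j)}.$$

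Let $w_{kij}$ be the value of $w$ for the three indicated levels. Then

$$|e'''|\lesssim1+\sum_{i\neq k}\frac{v_{ki}^3}{g_{ki}^2}+\sum_{i\neq k}\frac{v_{ki}}{g_{ki}}+\sum_{\substack{i,j\ne k,\ i\ne j\\ g_{ki}\le g_{kj}}}\frac{v_{ki}\,w_{kij}^2}{g_{ki}\,g_{kj}}. \tag{4.8}$$

The last two sums belong to $L^{8/5}(d\varphi\,d\omega)$. To see this, split into dyadic classes $g_{ki}\asymp\epsilon$, $v_{ki}\asymp\lambda$, $g_{kj}\asymp\delta$ and $w_{kij}\asymp\lambda'$. By (4.5) and (4.6), a class contributes to the two integrals at most a constant times

$$\Big(\frac\lambda\epsilon\Big)^{8/5}\epsilon\,\Big(\frac\epsilon{\lambda^2}\Big)^{7/10}=\lambda^{1/5}\epsilon^{1/10},$$

$$\Big(\frac{\lambda\lambda'^2}{\epsilon\delta}\Big)^{8/5}\epsilon\,\Big(\frac\epsilon{\lambda^2}\Big)^{7/10}\delta^{3/10}\Big(\frac\delta{\lambda'^2}\Big)^{3/2}=(\lambda\lambda'\delta)^{1/5}\epsilon^{1/10}.$$

Both bounds are summable. The error term in (2.6) is $O_\eta(v/g)$, so it also lies in $L^{8/5}$.

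There remains the set where $(1-\chi)v_{ki}^3/g_{ki}^2>t^2$, for large $t$. We split it in two.

- Suppose $v_{ki}\asymp\lambda\lesssim\eta$. Then $g_{ki}\lesssim\lambda^{3/2}/t$, and (4.5) bounds the measure by $\lambda^{1/2}t^{-3}$. The dyadic sum is $\lesssim\eta^{1/2}t^{-3}$.
- Suppose $v_{ki}\ge\eta$. Then $g_{ki}\lesssim1/t$. Either a third level lies between $e_k$ and $e_i$, or (2.5) forces one within $\eta^7$ of the pair. By (4.7), the measure is $\lesssim\eta\,t^{-3}$.

Since $8/5>3/2$, we conclude that

$$\limsup_{s\to\infty}\ s^{3/2}\,\big|\{|f'''|>s\}\big|\lesssim\eta^{1/2}. \tag{4.9}$$

**Proof of (R).** We have

$$|D_\ell^3f(\varphi)|\lesssim\min\Big(\ell,\ \ell^2\int_\varphi^{\varphi+3\ell}|f'''|\Big).$$

Split $|f'''|$ at the height $\ell^{-2}$, and apply Cauchy–Schwarz to the lower part. This gives

$$\sup_\varphi|D_\ell^3f|^2\lesssim\ell^5\int_{|f'''|\le\ell^{-2}}|f'''|^2d\varphi+\ell^3\int_{|f'''|>\ell^{-2}}|f'''|\,d\varphi .$$

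By (4.9), the integral of the right side over $\Omega$ is $\lesssim(\eta^{1/2}+o(1))\,\ell^4$. Lemma 1 yields (R).

**Proof of (L).** Suppose there is a locked pair. If $\varphi_2=-\varphi_1$ throughout, then $\varphi_1$ is constant and $\sin\varphi_1\ne0$. By Lemma 3(iii), a conical crossing at such a fixed flux has codimension 3 in $\omega$, whereas a locked pair requires codimension 2. We may therefore choose a point at which $\varphi_1\ne\pm\varphi_2$.

Let $\mathcal E_1,\mathcal E_2$ be the two eigenspaces there, with energies $E_1,E_2$. Pass to adjoints in (2.7). For every traceless $\tau_1$ on $\mathcal E_1$ there is a traceless $\tau_2$ on $\mathcal E_2$ such that the kernels $R^{(1)}$ and $R^{(2)}$ agree inside the band.

By the proof of Lemma 3(i), some $PV^{jj}P$ is not scalar on $\mathcal E_1$. Take its traceless part as $\tau_1$, so that $R^{(1)}_{jj}\ne0$. The eigenvalue equation gives

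$$\sum_{j'}h_{jj'}R^{(i)}_{jj'}=E_iR^{(i)}_{jj},\qquad i=1,2.$$

Only band entries occur here, so $E_1=E_2$.

Now let $\xi\in\mathcal E_1$ and $\psi\in\mathcal E_2$. By (4.1), $W_r(\psi,\xi)$ and $W_r(\bar\psi,\xi)$ are independent of $r$. Over a period they are multiplied by $e^{i(\varphi_1\pm\varphi_2)}\ne1$, so they vanish. By (4.3), $W_r(R^{(2)}_{r\,\cdot},\xi)=0$, and hence $W_r(R^{(1)}_{r\,\cdot},\xi)=0$.

On the other hand, the last expression is a nonzero constant times $(\tau_1PH'\xi)_r$. If $\sin\varphi_1\ne0$, this follows from (4.2) and (4.3). If $\sin\varphi_1=0$, it follows because $\tau_1$ is real, so that the two terms in (4.3) coincide. A nonzero traceless Hermitian $2\times2$ matrix is invertible. Thus $PH'P=0$ on $\mathcal E_1$, which contradicts $v>0$.

This completes the proof of the Theorem. ∎

### D. Curvatures

Since $\sum n^2c_n<\infty$, the flux-averaged second moment of the curvature $e''$ is finite. The curvature also determines part of the amplitude. Let $\mathcal I_{\rm int}\ge0$ be the part of (2.1) with $\sin\varphi\ne0$.

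**Corollary.** *For PBRM and $\varphi_0=0,\pi$, the limits $\mathcal T(\varphi_0)=\lim_{t\to\infty}t^2\operatorname{Prob}(|e''(\varphi_0)|>t)$ exist, and*

$$\lim_{n\to\infty}n^4c_n=\frac4{3\pi^2}\big[\mathcal T(0)+\mathcal T(\pi)\big]+\frac4{3\pi}\,\mathcal I_{\rm int}. \tag{4.10}$$

*For nearest-neighbour rings ($b=1$), $\mathcal I_{\rm int}=0$.*

*Proof.* As in Section II D, homogeneity reduces the problem to $\omega\in\Omega$. At $\varphi_0$ the matrix $H$ is real and $H'$ is imaginary, so

$$e''=2\sum_{i\ne k}\frac{v_{ki}^2}{e_k-e_i}+O(1).$$

By Lemmas 3 and 4, the sections of $S_2(\epsilon,\lambda)$ and $S_3(\epsilon,\lambda;\delta,\lambda)$ at $\varphi_0$ have measures $\lesssim\epsilon^2/\lambda^2$ and $\lesssim\epsilon^2\delta/\lambda^4$. Consider the $\omega$ for which a term of the sum is $\gtrsim t$, while its pair has $v_{ki}<\eta$ or a third level within $\eta^7$. Summing dyadically as before, these $\omega$ have measure $\lesssim\eta^2t^{-2}$.

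For the other $\omega$, a large curvature comes from an isolated pair, and $|e''|=v^2/|\mathbf q|+O_\eta(1)$. Here $\mathbf q\in\mathbb R^2$ is a submersion in $\omega$. The condition $|e''|>t$ describes, to leading order, a disc of area $\pi v^4/t^2$. Letting $t\to\infty$ and then $\eta\to0$ gives

$$\mathcal T(\varphi_0)=\pi\int v^4\,p\,\delta^{(2)}(\mathbf q)\,d\omega .$$

On this sheet of $\Sigma$, $\delta(\mathbf q)=\delta^{(2)}(\mathbf q)\,\delta(\varphi-\varphi_0)/v$. Its contribution to $\mathcal I$ is therefore $\mathcal T(\varphi_0)/\pi$, which proves (4.10).

Let $b=1$. If a hopping vanishes, the flux can be gauged away, and no crossing is conical. Otherwise the solutions of $h\psi=E\psi$ on $\mathbb Z$ form a two-dimensional space. For $\sin\varphi\ne0$ it contains the Bloch waves $\psi$ and $\bar\psi$, which have different multipliers. So $E$ is a simple eigenvalue of $H(\varphi)$. ∎

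## V. Conclusions

The decay law predicted in [2] holds, with the amplitude (2.2), for a broad class of non-Gaussian and non-stationary ensembles. Branch points need not be uncorrelated. In PBRM the crossings at $\varphi$ and $-\varphi$ always occur together, and their interference disappears on averaging because they are not locked. The exponent 4 holds for every bandwidth considered. Localization and the breaking of time-reversal symmetry affect only the amplitude.

All statements concern a fixed rank $N$. The estimates are not uniform in $N$, and we have not shown that the limits $n\to\infty$ and $N\to\infty$ commute. Lemma 3 uses the randomness of all entries in the band. It does not cover the Anderson model with fixed hopping studied in [4]. The stationary band ensembles of [9] belong to neither of our classes.

## Appendix

Consider the Gaussian elliptic ensembles of rank 2. Their levels are $q_0\pm|\mathbf q|$. Give $q_0$ and each component of $\mathbf q$ unit variance, so that $c=2$. Then

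$$\mathcal I=2\pi\,(2\pi)^{-(\beta+1)/2}\langle v^{\beta+3}\rangle ,$$

which equals $8$ for $\beta=1$ and $48/\pi$ for $\beta=2$. Thus $A=3/2$ and $A=64/\pi^2$, respectively. By part (c), the singular terms of $C/c$ are

$$\frac34\,\varphi^2\ln|\varphi|\qquad\text{and}\qquad\frac{16}{3\pi}|\varphi|^3 .$$

These agree with the exact expansions (A.6) and (A.8) of [2].

In this example $|\mathbf q|$ has period $\pi$, so all odd harmonics beyond the first vanish. The crossings at $\varphi$ and $\varphi+\pi$ are locked, and the Cesàro mean in part (a) cannot be replaced by a limit.
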